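\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Int}{\mathrm{Int}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\scal}[2]{\left\langle #1 , #2 \right\rangle}

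\title[A short proof of the energy identity at a free boundary]{A short proof of the energy identity for $(n+\alpha)$-harmonic maps with a free boundary in a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of the bubbling theorem of Martino, Mazowiecka and Rodiac for $(n+\alpha)$-harmonic maps with a free boundary in $\s^{d-1}$. One weighted estimate, obtained from the one-dimensional Hardy inequalities, yields the boundary $\eps$-regularity, the energy gap and the vanishing of the energy between the bubbles. We also check that the coefficients in the energy identity are equal to $1$.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of critical points of a conformally invariant energy can concentrate at arbitrarily small scales. An energy identity states that the energy lost in the weak limit is recovered by finitely many blow-ups. We consider this question for the $n$-energy and its subcritical approximations, under a constraint that acts only on the boundary of the domain.

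Throughout, $n,d\geq 2$ and $(\Sigma,g)$ is a smooth compact Riemannian $n$-manifold with $\p\Sigma\neq\emptyset$. We take $\Sigma$ connected, since components can be treated separately. The letter $X$ stands either for $\Sigma$ or for the closed Euclidean half-space $\overline{\R^n_+}$, and
\[
E_p(u)\coloneqq\int_X|du|_g^p\,d\vol_g .
\]

\begin{definition}\label{def:solution}
A map $u\in W^{1,p}_{\loc}(X;\R^d)$ with $E_p(u)<+\infty$ is a free-boundary $p$-harmonic map if $|u|=1$ on $\p X$ and
\begin{equation}\label{eq:weak}
\int_X|du|_g^{p-2}\scal{du}{d\Phi}_g d\vol_g=0\quad\text{for all }\Phi\in W^{1,p}(X;\R^d)\text{ with }\Phi\cdot u=0\text{ on }\p X.
\end{equation}
When $X=\overline{\R^n_+}$ and $p=n$, such a map is called a bubble.
\end{definition}

Thus $\Delta_{p,g}u=0$ in the interior, and $|du|^{p-2}\p_\nu u$ is normal to $\s^{d-1}$ along the boundary.

The use of subcritical exponents goes back to Sacks--Uhlenbeck \cite{SU}. For their approximation on closed surfaces, Li--Wang \cite{LiWang} found an identity in which the energy of each bubble carries a coefficient, and Li--Zhu \cite{LiZhu} removed the coefficients for spherical targets. The free-boundary counterparts are \cite{JLZ} and \cite{LZZ}. For $p=n=2$, quantization at a free boundary in a sphere is due to Da Lio \cite{DaLio} and Laurain--Petrides \cite{LP17}. In higher dimensions, Mou--Wang \cite{MouWang} treated domains without boundary, and Mazowiecka--Rodiac--Schikorra \cite{MRS} proved the regularity of free-boundary $n$-harmonic maps.

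Our purpose is to give a new proof of the following theorem of Martino--Mazowiecka--Rodiac. We write $\psi_a$ for the Fermi chart centred at $a\in\p\Sigma$; this boundary-flattening chart plays the role of the map denoted by $\exp_a$ in \cite{MMR25}.

\begin{theorem}[{\cite[Theorem 1.3]{MMR25}}]\label{th:main}
Let $p_k\in[n,n+1]$ with $p_k\to n$, and let $u_k$ be free-boundary $p_k$-harmonic maps on $\Sigma$ with $E_{p_k}(u_k)\leq M$. After passing to a subsequence, one can find
\begin{itemize}
\item a free-boundary $n$-harmonic map $u\in\cC^1(\Sigma;\R^d)$, the weak $W^{1,n}$ limit of $(u_k)$;
\item an integer $\ell\geq0$ and non-constant bubbles $\omega_1,\dots,\omega_\ell\in\cC^1(\overline{\R^n_+};\R^d)$;
\item points $a_k^i\in\p\Sigma$ with $a_k^i\to a^i$, and positive numbers $\lambda_k^i\to0$, for $1\leq i\leq\ell$,
\end{itemize}
with the following properties.
\begin{enumerate}[label=\alph*)]
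\item\label{it:a} If $i\neq j$, then
\[
\max\left\{\frac{\lambda_k^i}{\lambda_k^j},\frac{\lambda_k^j}{\lambda_k^i},\frac{\dist(a_k^i,a_k^j)}{\lambda_k^i+\lambda_k^j}\right\}\xrightarrow[k\to+\infty]{}+\infty.
\]
\item\label{it:b} Set $\phi_k^i(x)\coloneqq\psi_{a^i}\big(\psi_{a^i}^{-1}(a_k^i)+\lambda_k^ix\big)$. There is a finite set $S_i$ such that $u_k\circ\phi_k^i\to\omega_i$ in $\cC^1_{\loc}(\overline{\R^n_+}\setminus S_i)$.
\item\label{it:c} The limits $\lambda_*^i\coloneqq\lim_{k}(\lambda_k^i)^{n-p_k}$ exist in $[1,+\infty)$, and
\begin{equation}\label{eq:identity}
\lim_{k\to+\infty}E_{p_k}(u_k)=E_n(u)+\sum_{i=1}^\ell\lambda_*^iE_n(\omega_i).
\end{equation}
\end{enumerate}
\end{theorem}

It is asked in \cite{MMR25} whether the coefficients equal $1$. In the sequel \cite{MMR26}, in the course of a min-max construction on Euclidean domains, the same authors take Theorem~\ref{th:main} as an input and remove the coefficients with the help of a Pohozaev identity. In the last section, which is not needed for Theorem~\ref{th:main}, we record that a Pohozaev argument applies to every sequence.

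\begin{proposition}\label{prop:one}
The decomposition constructed in the proof of Theorem~\ref{th:main} satisfies $\lambda_*^i=1$ for all $i$.
\end{proposition}

Let us describe the argument and the plan of the article. The proof in \cite{MMR25} obtains $\eps$-regularity from the div-curl lemma \cite{CLMS} and $\mathcal H^1$--BMO duality. Following \cite{BC,MouWang}, it then subtracts the bubbles one generation at a time, in order of concentration. The remaining region is cut into degenerating annuli, on each of which $u_k$ is compared with a $p_k$-harmonic extension.

We work instead with the scale-invariant pointwise quantity $t|du|$, where $t$ is the distance to the boundary. It is controlled by the interior estimates of Section~\ref{sec:interior}. The main point, proved in Section~\ref{sec:key}, is the inequality
\begin{equation}\label{eq:key_intro}
\int\chi|du|^p\leq C\,\|du\|_{L^p}^{p-1}\,\big\|\big(t|d\chi|+\chi\,t|du|\big)|du|\big\|_{L^p}
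\end{equation}
for cut-off functions $\chi$ of arbitrary shape supported near the boundary. In words, a region where $t|du|$ is small has little energy as soon as the layer surrounding it has little energy. We use \eqref{eq:key_intro} twice. In Section~\ref{sec:boundary}, $\chi$ localizes to a cylinder, and we obtain the $\eps$-regularity and the energy gap. In Section~\ref{sec:bubbling}, we collect bubbles, in any order, at the points where $t|du_k|$ is not small, and we let $\chi$ cut out all of them at once. This gives \eqref{eq:identity}. No Hardy space, removal of singularities, subtraction of bubbles or decomposition into annuli is involved. Apart from textbook facts, the only result that we quote is Uhlenbeck's interior estimate for the Euclidean $p$-Laplace system.

Several ingredients are borrowed. The conservation law for spheres is due to Chen \cite{Chen} and Shatah \cite{Shatah}, and its free-boundary form is the starting point of \cite{MRS}. Hardy's inequality has been combined with a bound on $t|du|$ to prove uniqueness and energy convexity for harmonic maps and their flow \cite{Wang,LP19,LSZ}. Commutator estimates are derived from weighted estimates in a half-space in \cite{LS}. We also use Widman's hole-filling \cite{Widman}, Scheven's reflection \cite{Scheven} as in \cite{MMR25}, and an extraction procedure in the spirit of Lions \cite{Lions}. The inequality \eqref{eq:key_intro}, and its use in place of a neck analysis, appear to be new.

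\subsection*{Notation}

We write $B(x,r)$ for Euclidean balls, $\R^n_+=\{x_n>0\}$ and $B(x,r)^+=B(x,r)\cap\R^n_+$. Let $t\coloneqq\dist(\cdot,\p X)$. On $\Sigma$ we fix $T\in(0,1]$, smaller than the injectivity radius of $\p\Sigma$, such that the normal geodesics identify $\{t\leq T\}$ with $\p\Sigma\times[0,T]$. There, points are written $(y,t)$, and $g=dt^2+g_t$ is uniformly equivalent to the product metric. On the half-space we set $T=+\infty$. For $b\in\p X$ and $r\leq T$, the Fermi chart and the cylinder at $b$ are
\[
\psi_b(x',x_n)\coloneqq(\exp_b^{\p X}x',x_n),\qquad Q(b,r)\coloneqq\psi_b\big(\{|x'|<r,\ 0\leq x_n<r\}\big).
\]
Functions with compact support in $X$ need not vanish on $\p X$.

For $\xi,\eta\in\R^d$ we set $\xi\wedge\eta\coloneqq\xi\eta^{\top}-\eta\xi^{\top}\in\so(d)$. With the scalar product $A\cdot B=\frac12\mathrm{tr}(A^\top B)$ on $\so(d)$,
\[
(\xi\wedge\eta)\cdot A=\xi\cdot A\eta,\qquad|\xi\wedge\eta|^2=|\xi|^2|\eta|^2-(\xi\cdot\eta)^2.
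\]
We omit the metric and the volume element when they are clear. We always have $p\in[n,n+1]$. Constants may depend on $n$, $d$ and $(X,g)$, but never on $p$.

\section{Compactness in the interior}\label{sec:interior}

This section contains only classical material. We start from the following estimate.

\begin{theorem}[Uhlenbeck \cite{Uhlenbeck}]\label{th:U}
There are $C>0$ and $\sigma\in(0,1)$, depending only on $n$ and $N$, such that for $p\in[n,n+1]$ every weak solution $w\in W^{1,p}(B(x,r);\R^N)$ of $\dv(|dw|^{p-2}dw)=0$ satisfies
\[
\sup_{B(x,r/2)}|dw|+r^\sigma[dw]_{\cC^{0,\sigma}(B(x,r/2))}\leq C\Big(r^{-n}\int_{B(x,r)}|dw|^p\Big)^{1/p}.
\]
\end{theorem}

For this formulation and for the uniformity in $p$, which is also used in \cite{MMR25}, see \cite{DSV} and \cite[Section 2]{Martino}. A linear change of variables and a covering extend the estimate to constant metrics. The next lemma is the usual freezing argument, cf.\ \cite[Section 3]{HL} and \cite{Martino}. We include the proof in order to keep track of the constants.

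\begin{lemma}\label{lem:freezing}
Let $\gamma\in(0,1)$ and $\Lambda\geq1$. Let $h$ be a $\Lambda$-Lipschitz metric on $B(0,2)$ with eigenvalues in $[\Lambda^{-1},\Lambda]$, and let $v\in W^{1,p}(B(0,2);\R^N)$ with $\|dv\|_{L^p}\leq\Lambda$. Assume either that $\Delta_{p,h}v=0$, or that $[v]_{\cC^{0,\gamma}}\leq\Lambda$ and
\begin{equation}\label{eq:natural}
\Big|\int|dv|_h^{p-2}\scal{dv}{d\Psi}_hd\vol_h\Big|\leq\Lambda\int|dv|_h^p\,|\Psi|\,d\vol_h
\end{equation}
for all $\Psi\in W_0^{1,p}\cap L^\infty$. Then $\|dv\|_{\cC^{0,\beta}(B(0,1))}\leq C$, where $\beta,C>0$ depend only on $n,N,\gamma,\Lambda$.
\end{lemma}

\begin{proof}
Fix $x\in B(0,3/2)$. For $r\leq1/2$ write $B_r=B(x,r)$ and $I(r)=\int_{B_r}|dv|^p$. Let $w$ minimize the $p$-energy of the constant metric $h(x)$ on $B_r$, with $w=v$ on $\p B_r$. Then $\int_{B_r}|dw|^p\leq CI(r)$. Projecting onto a closed ball of $\R^N$ does not increase the energy, so $w$ takes values in any such ball containing $v(\overline{B_r})$. In the second case of the lemma this gives $|v-w|\leq Cr^\gamma$.

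We test both equations with $v-w$. Since $\scal{|\xi|^{p-2}\xi-|\eta|^{p-2}\eta}{\xi-\eta}\geq2^{2-p}|\xi-\eta|^p$ and $|h-h(x)|\leq\Lambda r$, we get in both cases
\[
\int_{B_r}|dv-dw|^p\leq Cr^\gamma I(r).
\]
By Theorem~\ref{th:U}, for $\rho\leq r/2$,
\begin{align*}
I(\rho)&\leq C\big[(\rho/r)^n+r^\gamma\big]I(r),\\
\rho^{-n}\int_{B_\rho}|dv-dw(x)|^p&\leq C\big[(\rho/r)^{\sigma p}+(r/\rho)^nr^\gamma\big]r^{-n}I(r).
\end{align*}
Let $\mu=\sigma\gamma/4$, and fix $\tau\leq1/2$ with $2C\tau^\mu\leq1$. The first line gives $I(\tau r)\leq\tau^{n-\mu}I(r)$ whenever $r^\gamma\leq\tau^n$, hence $I(r)\leq Cr^{n-\mu}$ by iteration. For $\rho=\frac12r^{1+\gamma/(2n)}$, the second line is then at most $Cr^{\mu}\leq C\rho^{\mu/2}$. Campanato's criterion gives the result with $\beta=\mu/(2n+2)$.
\end{proof}

In particular, solutions of $\Delta_{p,g}u=0$ are $\cC^1$ in the interior, and bounded families with bounded energy are precompact in $\cC^1_{\loc}$ there. Applying the lemma to $x\mapsto u\circ\psi_y(te_n+tx/2)$, multiplied by a constant that normalizes its energy, we also obtain
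\begin{equation}\label{eq:interior}
\big(t\,|du|(y,t)\big)^p\leq C\,t^{p-n}\int_{Q(y,2t)}|du|^p\qquad\text{for }y\in\p X,\ 0<2t\leq T.
\end{equation}

\section{A weighted energy inequality}\label{sec:key}

A free-boundary $p$-harmonic map on $\Sigma$ satisfies
\begin{equation}\label{eq:max}
|u|\leq1.
\end{equation}
Indeed, $\Phi=(1-1/|u|)_+u$ has zero trace and $\scal{du}{d\Phi}\geq(1-1/|u|)_+|du|^2$. By \eqref{eq:weak}, $du=0$ a.e.\ on $\{|u|>1\}$, so $d\Phi=0$ and $\Phi=0$. Our bubbles will inherit this bound. \emph{From now on, we therefore consider only maps satisfying \eqref{eq:max}, on the half-space as well.}

We first express the boundary condition as a conservation law.

\begin{lemma}\label{lem:conservation}
Let $u\in W^{1,p}_{\loc}(X;\R^d)$ satisfy \eqref{eq:max}, $E_p(u)<+\infty$ and $|u|=1$ on $\p X$. Then \eqref{eq:weak} holds if and only if $\Delta_{p,g}u=0$ in $\Int(X)$ and
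\begin{equation}\label{eq:conservation}
\int_X|du|^{p-2}\scal{du\wedge u}{dA}=0\qquad\text{for all }A\in\cC_c^\infty(X;\so(d)).
\end{equation}
In that case, \eqref{eq:conservation} holds for all $A\in W^{1,p}(X;\so(d))$ with compact support.
\end{lemma}

\begin{proof}
The last assertion follows by density. If $A\in W^{1,p}\cap L^\infty$ is skew-symmetric, then $Au\cdot u=0$ and $\scal{du}{d(Au)}=\scal{du\wedge u}{dA}$. Hence \eqref{eq:weak} implies \eqref{eq:conservation}.

Conversely, let $\Phi$ be as in \eqref{eq:weak}. Multiplying $\Phi$ by $\min\{1,L/|\Phi|\}$, with $L$ large, and by a cut-off function preserves the constraint. So by approximation we may assume that $\Phi$ is bounded with compact support. For $A=\Phi\wedge u$, the map $Au=|u|^2\Phi-(\Phi\cdot u)u$ has the same trace as $\Phi$. Now \eqref{eq:weak} holds for $Au$ by \eqref{eq:conservation}, and for $\Phi-Au$ by the interior equation.
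\end{proof}

We shall use Hardy's inequalities \cite[Theorems 327 and 328]{HLP}: for $f\geq0$ on $(0,r)$,
\begin{equation}\label{eq:hardy}
\Big\|\frac1t\int_0^tf\Big\|_{L^p(0,r)}\leq\frac p{p-1}\|f\|_{L^p(0,r)},\qquad\Big\|\int_t^rf\Big\|_{L^p(0,r)}\leq p\,\|tf\|_{L^p(0,r)}.
\end{equation}

\begin{proposition}\label{prop:key}
Let $u$ be a free-boundary $p$-harmonic map on $X$. Let $Z=D\times[0,r)$, where $D\subset\p X$ is open and bounded and $r\leq T$ is finite. Then, for every Lipschitz function $\chi\geq0$ with compact support in $Z$,
\[
\int_Z\chi|du|^p\leq C\,\|du\|_{L^p(Z)}^{p-1}\,\|tF\|_{L^p(Z)},\qquad\text{where }F\coloneqq\big(|d\chi|+\chi|du|\big)|du|.
\]
The constant $C$ does not depend on $u$, $Z$ or $\chi$.
\end{proposition}

\begin{proof}
All norms are taken on $Z$. Set $s\coloneqq1-|u|^2\geq0$ and $\Omega\coloneqq du\wedge u$.

\underline{Step 1: Reduction to $\Omega$.} We have $|du|^2=|\Omega|^2+|u\cdot du|^2+s|du|^2$ and $\scal{du}{d(su)}=s|du|^2-2|u\cdot du|^2$. Hence
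\[
|du|^2=|\Omega|^2+\tfrac32s|du|^2-\tfrac12\scal{du}{d(su)}.
\]
We multiply by $\chi|du|^{p-2}$, integrate, and use \eqref{eq:weak} with $\Phi=\chi su$, which has zero trace. This gives
\begin{equation}\label{eq:split}
\int\chi|du|^p\leq\int|du|^{p-2}\scal{\Omega}{\chi\Omega}+\frac32\int\frac st\,(tF)\,|du|^{p-2}.
\end{equation}
Since $s=0$ on $\p X$ and $|\p_ts|\leq2|du|$, the first inequality in \eqref{eq:hardy}, applied on each normal segment, shows that $\|s/t\|_{L^p}\leq C\|du\|_{L^p}$. By H\"older's inequality, the last term in \eqref{eq:split} is at most $C\|du\|_{L^p}^{p-1}\|tF\|_{L^p}$.

\underline{Step 2: The form $\chi\Omega$ is almost exact.} Write $\theta\coloneqq\chi\Omega=\theta_t\,dt+\sum_j\theta_j\,dy^j$, where the $y^j$ are local coordinates on $\p X$. Define
\[
A(y,t)\coloneqq-\int_t^r\theta_t(y,\tau)\,d\tau ,
\]
which has compact support in $Z$. Then $\theta_t-\p_tA=0$. Since $\theta$ vanishes for $t$ close to $r$,
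\begin{align*}
(\theta_j-\p_jA)(y,t)&=\int_t^r(\p_j\theta_t-\p_t\theta_j)(y,\tau)\,d\tau\\
&=\int_t^r\Big[(\p_j\chi\,\p_tu-\p_t\chi\,\p_ju)\wedge u+2\chi\,\p_tu\wedge\p_ju\Big](y,\tau)\,d\tau.
\end{align*}
This computation is valid when $u$ is smooth. Its outcome involves no second derivatives, so it remains true for our map by approximation in $\cC^1_{\loc}(\{t>0\})$. Consequently $|\theta-dA|(y,t)\leq C\int_t^rF(y,\tau)\,d\tau$, and the second inequality in \eqref{eq:hardy} gives
\[
\|\theta-dA\|_{L^p}\leq C\|tF\|_{L^p}.
\]
We may assume that the right-hand side is finite. As $\theta$ and $A$ belong to $L^p$, we then have $A\in W^{1,p}$, and Lemma~\ref{lem:conservation} yields
\[
\int|du|^{p-2}\scal{\Omega}{\theta}=\int|du|^{p-2}\scal{\Omega}{\theta-dA}\leq C\|du\|_{L^p}^{p-1}\|tF\|_{L^p}.
\]
Together with Step 1, this proves the proposition.
\end{proof}

\section{Boundary estimates and properties of the bubbles}\label{sec:boundary}

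Our first application of Proposition~\ref{prop:key} is a decay estimate.

\begin{lemma}\label{lem:decay}
There are $\eps_0,\kappa\in(0,1)$ with the following property. If $u$ is a free-boundary $p$-harmonic map on $X$, $b\in\p X$, $2r\leq T$ and $t|du|\leq\eps_0$ in $Q(b,2r)$, then
\[
\int_{Q(b,r)}|du|^p\leq2^{-\kappa}\int_{Q(b,2r)}|du|^p.
\]
\end{lemma}

\begin{proof}
We may assume that the second integral is not zero. Let $q\in[0,1]$ be the quotient of the first by the second. We apply Proposition~\ref{prop:key} in $Z=Q(b,2r)$, with $0\leq\chi\leq1$, $\chi=1$ on $Q(b,r)$ and $|d\chi|\leq C/r$. Then $t|d\chi|\leq C$, and $d\chi=0$ on $Q(b,r)$. Dividing by $\int_Z|du|^p$, we get
\[
q\leq C_1(1-q)^{1/p}+C_1\eps_0
\]
for some $C_1\geq1$. With $\eps_0=1/(2C_1)$, either $q\leq3/4$ or $1-q\geq(4C_1)^{-n-1}$.
\end{proof}

\begin{proposition}\label{prop:epsreg}
For every $M>0$ there are $c,\beta,C>0$ with the following property. Let $u$ be a free-boundary $p$-harmonic map on $X$ with $E_p(u)\leq M$. Let $b\in\p X$ and $4r\leq\min\{T,1\}$, and assume that $t|du|\leq\eps_0$ in $Q(b,4r)$. Then $v\coloneqq u\circ\psi_b(r\,\cdot)$ satisfies $\|v\|_{\cC^{1,\beta}(\overline{B(0,c)^+})}\leq C$.
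\end{proposition}

\begin{proof}
\underline{Step 1: H\"older continuity.} Let $(y,t)\in Q(b,r)$, so that $Q(y,2r)\subset Q(b,4r)$. Iterating Lemma~\ref{lem:decay} gives $\int_{Q(y,2t)}|du|^p\leq(2t/r)^\kappa M$. By \eqref{eq:interior} and $t^{p-n}\leq1$, we deduce that
\[
|dv(x)|\leq Cx_n^{\gamma-1}\qquad\text{for }|x'|<1,\ 0<x_n<1,\qquad\text{where }\gamma\coloneqq\frac\kappa{n+1}.
\]
Given $x,\tilde x\in B(0,1/4)^+$ at distance $\delta$, we integrate this bound along the polygonal path through $x$, $x+\delta e_n$, $\tilde x+\delta e_n$, $\tilde x$, and find $|v(x)-v(\tilde x)|\leq C\delta^\gamma$. In particular, $1/2\leq|v|\leq1$ on $B^+$, where $B=B(0,2c)$ and $c\leq1/8$ depends on $M$.

\underline{Step 2: Reflection.} On $B^+$, the map $v$ solves the free-boundary problem for the metric $h=(\psi_b^*g)(r\,\cdot)$, and its energy is at most $r^{p-n}M\leq M$. Write $v=e^\tau m$ with $|m|=1$, and set $V\coloneqq(m,\tau)\in\R^{d}\times\R$. Then $\tau=0$ on $\{x_n=0\}$, $dv=e^\tau(dm+m\,d\tau)$ and $|dv|=e^\tau|dV|$.

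Let $\Psi=(\xi,\eta)\in W^{1,p}\cap L^\infty(B^+;\R^d\times\R)$ vanish on $\p B\cap\R^n_+$, with $\eta=0$ on $\{x_n=0\}$. Then
\[
\Phi\coloneqq e^{(1-p)\tau}\big(\xi-(\xi\cdot m)m+\eta m\big)
\]
is an admissible test function for $v$. Using $m\cdot dm=0$, we compute
\[
|dv|^{p-2}\scal{dv}{d\Phi}=|dV|^{p-2}\scal{dV}{d\Psi}+O\big(|dV|^p|\Psi|\big).
\]
Thus $V$ satisfies \eqref{eq:natural} on $B^+$ for all such $\Psi$.

We extend $m$ evenly and $\tau$ oddly to $B$, and set $h(x',x_n)=h(x',|x_n|)$. This metric is uniformly Lipschitz. Since $h_{jn}=0$ for $j<n$, the reflection $\iota(x)=(x',-x_n)$ is an isometry. For an arbitrary $(\xi,\eta)\in W^{1,p}_0\cap L^\infty(B)$, the integral over $B$ on the left of \eqref{eq:natural} equals the integral over $B^+$ with the test function $(\xi+\xi\circ\iota,\eta-\eta\circ\iota)$, which is of the above type. So $V$ satisfies \eqref{eq:natural} on $B$. It is H\"older continuous by Step 1, and Lemma~\ref{lem:freezing} bounds $V$, hence $v$, in $\cC^{1,\beta}(\overline{B(0,c)^+})$.
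\end{proof}

\begin{lemma}\label{lem:bubbles}
Every free-boundary $p$-harmonic map on $X$ belongs to $\cC^1(X;\R^d)$. Moreover, there is $\eps_b>0$ such that $E_n(\omega)\geq\eps_b$ for every non-constant bubble $\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:interior} and the absolute continuity of the integral, $t|du|\to0$ uniformly as $t\to0$. Hence Proposition~\ref{prop:epsreg} applies at every boundary point for $r$ small.

If a bubble satisfies $t|d\omega|\leq\eps_0$ everywhere, letting $r\to+\infty$ in Lemma~\ref{lem:decay} gives $E_n(\omega)\leq2^{-\kappa}E_n(\omega)$, so $\omega$ is constant. Otherwise, \eqref{eq:interior} gives $\eps_0^n\leq CE_n(\omega)$.
\end{proof}

\section{Bubbling decomposition}\label{sec:bubbling}

In this section we prove Theorem~\ref{th:main}. Subsequences are not relabelled.

\subsection{Step 1: Limits in the interior}

Let $a_k\in\p\Sigma$ with $a_k\to a$, let $\lambda_k\to0$ be positive, and set $\phi_k(x)=\psi_a(\psi_a^{-1}(a_k)+\lambda_kx)$. The domains of the maps $v_k=u_k\circ\phi_k$ exhaust $\overline{\R^n_+}$, and the metrics $g_k=\lambda_k^{-2}\phi_k^*g$ converge locally smoothly to the Euclidean metric. For a measurable set $K$ in the domain of $\phi_k$,
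\begin{equation}\label{eq:scaling}
\int_K|dv_k|_{g_k}^{p_k}\,d\vol_{g_k}=\lambda_k^{p_k-n}\int_{\phi_k(K)}|du_k|^{p_k}\leq M.
\end{equation}

\begin{claim}\label{cl:limits}
Along a subsequence, $v_k$ converges in $\cC^1_{\loc}(\R^n_+)$ to a possibly constant bubble $\omega\in\cC^1(\overline{\R^n_+};\R^d)$. Likewise, along a subsequence, $u_k$ converges in $\cC^1_{\loc}(\Int(\Sigma))$ and weakly in $W^{1,n}$ to a free-boundary $n$-harmonic map $u\in\cC^1(\Sigma;\R^d)$.
\end{claim}

\begin{proof}
By \eqref{eq:max}, \eqref{eq:scaling} and Lemma~\ref{lem:freezing}, a subsequence converges in $\cC^1_{\loc}(\R^n_+)$ to a solution of $\Delta_n\omega=0$ with $|\omega|\leq1$ and $E_n(\omega)\leq M$. The convergence is also weak in $W^{1,n}$ on each half-ball, so $|\omega|=1$ on $\p\R^n_+$ by compactness of the trace.

The forms $|dv_k|^{p_k-2}dv_k\wedge v_k$ converge pointwise. They are bounded in $L^{1+1/n}$ on each half-ball, because $(p_k-1)(1+1/n)\leq p_k$. Hence they converge in $L^1$ there, and \eqref{eq:conservation} passes to the limit. By Lemmas~\ref{lem:conservation} and~\ref{lem:bubbles}, $\omega$ is a bubble and is $\cC^1$ up to the boundary. The same argument, without rescaling, applies to $u_k$.
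\end{proof}

From now on we assume that $u_k\to u$ as in the claim.

\subsection{Step 2: Extraction of all the bubbles}

We call \emph{family} a collection of $\ell\geq0$ sequences $(a_k^i,\lambda_k^i)_k$ as in Step 1 that satisfy \ref{it:a}, and for which $u_k\circ\phi_k^i$ converges in $\cC^1_{\loc}(\R^n_+)$ to a non-constant bubble $\omega_i$. Given a family, we define on $\Int(\Sigma)$
\[
\rho_k^0\coloneqq\frac1t,\qquad\rho_k^i\coloneqq\max\Big\{\frac{\dist(\cdot,a_k^i)}{\lambda_k^i},\frac{\lambda_k^i}t\Big\}\quad(1\leq i\leq\ell),\qquad\rho_k\coloneqq\min_{0\leq i\leq\ell}\rho_k^i .
\]
For $R>1$, the interior of $\Sigma$ is the union of the \emph{cores} $K_k^i(R)\coloneqq\{\rho_k^i\leq R\}$, $0\leq i\leq\ell$, and of the remainder $\cN_k(R)\coloneqq\{\rho_k>R\}$. For $i\geq1$ we have
\begin{equation}\label{eq:core}
\lambda_k^i/R\leq t\leq\dist(\cdot,a_k^i)\leq R\lambda_k^i\qquad\text{on }K_k^i(R).
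\end{equation}

For fixed $R$ and large $k$, the cores are pairwise disjoint. Indeed, if $K_k^i(R)$ meets $K_k^j(R)$ with $i,j\geq1$, then by \eqref{eq:core} the three quotients in \ref{it:a} are at most $R^2$. If $K^i_k(R)$ meets $K_k^0(R)$, then $\lambda_k^i\geq R^{-2}$.

For $i\geq1$ we have $t\circ\phi_k^i=\lambda_k^ix_n$ and $\dist(\phi_k^i(x),a_k^i)/\lambda_k^i\to|x|$. Thus the sets $(\phi_k^i)^{-1}(K_k^i(R))$ stay in a compact subset of the \emph{open} half-space, and their indicator functions converge a.e.\ to that of $\{|x|\leq R,\ x_n\geq1/R\}$. Set $\lambda_k^0\coloneqq1$, $\omega_0\coloneqq u$, and
\[
\cE_0(R)\coloneqq\int_{\{t\geq1/R\}}|du|^n,\qquad\cE_i(R)\coloneqq\int_{\{|x|\leq R,\ x_n\geq1/R\}}|d\omega_i|^n\quad(1\leq i\leq\ell).
\]
The interior convergence and \eqref{eq:scaling} give, for $0\leq i\leq\ell$,
\begin{equation}\label{eq:core_energy}
\lim_{k\to+\infty}(\lambda_k^i)^{p_k-n}\int_{K_k^i(R)}|du_k|^{p_k}=\cE_i(R),\qquad\lim_{R\to+\infty}\cE_i(R)=E_n(\omega_i).
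\end{equation}
Since the cores are disjoint and $(\lambda_k^i)^{p_k-n}\leq1$ for large $k$, we deduce from Lemma~\ref{lem:bubbles} that
\begin{equation}\label{eq:count}
\ell\leq M/\eps_b\qquad\text{and}\qquad\limsup_{k\to+\infty}\,(\lambda_k^i)^{n-p_k}\leq M/\eps_b\quad(1\leq i\leq\ell).
\end{equation}

\begin{claim}\label{cl:extraction}
Along a subsequence, there is a family such that
\[
\delta(R)\coloneqq\limsup_{k\to+\infty}\ \sup_{\cN_k(R)}t|du_k|\xrightarrow[R\to+\infty]{}0.
\]
\end{claim}

\begin{proof}
We start from the empty family. Suppose that a family with $\ell$ members does not have this property. Then, along a subsequence, there are points $z_k$ with $\rho_k(z_k)\to+\infty$ and $(t|du_k|)(z_k)\geq c>0$. Since $\rho_k^0(z_k)\to+\infty$, we can write $z_k=(a_k,\lambda_k)$ in the collar, with $\lambda_k\to0$, and we may assume that $a_k$ converges. Claim~\ref{cl:limits} provides a bubble $\omega$. It is not constant, because $\phi_k(e_n)=z_k$ and hence $|d\omega(e_n)|\geq c$.

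For $1\leq i\leq\ell$ we have
\[
\max\Big\{\frac{\dist(a_k,a_k^i)+\lambda_k}{\lambda_k^i},\frac{\lambda_k^i}{\lambda_k}\Big\}\geq\rho_k^i(z_k)\to+\infty,
\]
which implies \ref{it:a} for the sequences $(a_k,\lambda_k)$ and $(a_k^i,\lambda_k^i)$. We have thus obtained a family with $\ell+1$ members. By \eqref{eq:count}, this can happen only finitely many times.
\end{proof}

We fix such a family. Passing to a further subsequence does not increase $\delta$. By \eqref{eq:count}, we may therefore assume that $(\lambda_k^i)^{n-p_k}\to\lambda_*^i\in[1,+\infty)$ for each $i$, with $\lambda_*^0=1$.

\subsection{Step 3: No energy remains outside the cores}

\begin{claim}\label{cl:noneck}
We have $\displaystyle\lim_{R\to+\infty}\limsup_{k\to+\infty}\int_{\cN_k(R)}|du_k|^{p_k}=0$.
\end{claim}

\begin{proof}
Let $R>1/T$ and set
\[
\chi_k\coloneqq\min\big\{1,\big(\log_2(\rho_k/R)\big)_+\big\}.
\]
This function vanishes outside $\cN_k(R)\subset\{t<1/R\}$. It equals $1$ on $\cN_k(2R)$, and in particular near $\p\Sigma$, so it is Lipschitz on $\Sigma$. Since $\dist(\cdot,a_k^i)\geq t$, we have $t|d\log\rho_k|\leq1$ a.e., and hence $t|d\chi_k|\leq2$. Moreover, $d\chi_k=0$ a.e.\ outside the union of the sets $K_k^i(2R)\setminus K_k^i(R)$.

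Proposition~\ref{prop:key} with $Z=\p\Sigma\times[0,T)$ now gives
\[
\int_{\cN_k(2R)}|du_k|^{p_k}\leq C\Big(\sum_{i=0}^\ell\int_{K_k^i(2R)\setminus K_k^i(R)}|du_k|^{p_k}\Big)^{1/p_k}+C\sup_{\cN_k(R)}t|du_k|,
\]
where $C$ depends on $M$, but not on $k$ or $R$. By \eqref{eq:core_energy}, the upper limit in $k$ of the right-hand side is at most
\[
C\Big(\sum_{i=0}^\ell\lambda_*^i\big(\cE_i(2R)-\cE_i(R)\big)\Big)^{1/n}+C\delta(R),
\]
which tends to $0$ as $R\to+\infty$.
\end{proof}

For fixed $R$, the disjointness of the cores and \eqref{eq:core_energy} show that
\[
E_{p_k}(u_k)=\sum_{i=0}^\ell\lambda_*^i\,\cE_i(R)+\int_{\cN_k(R)}|du_k|^{p_k}+o_k(1).
\]
Letting $k\to+\infty$ and then $R\to+\infty$, we obtain \ref{it:c}.

\subsection{Step 4: Convergence up to the boundary}

It remains to prove \ref{it:b}. Fix $R>1$ with $\delta(R)<\eps_0$, and fix $i\geq1$. Along a subsequence, for each $j\geq1$ with $a^j=a^i$, the points $(\phi_k^i)^{-1}(a_k^j)\in\p\R^n_+$ either converge or tend to infinity. Let $S_i$ be the set of their finite limits.

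Let $b\in\p\R^n_+\setminus S_i$ and $b_k\coloneqq\phi_k^i(b)$. There is $\eta>0$ such that $\dist(b_k,a_k^j)\geq\eta\lambda_k^i$ for all $j\geq1$ and all large $k$. Set $r_k\coloneqq\eta\lambda_k^i/(9+4R^2)$. If a point $z\in Q(b_k,4r_k)$ belonged to $K_k^j(R)$ with $j\geq1$, then \eqref{eq:core} would give
\[
\dist(b_k,a_k^j)\leq\dist(b_k,z)+R^2t(z)\leq(8+4R^2)r_k<\eta\lambda_k^i ,
\]
a contradiction. For large $k$ the cylinder does not meet $K_k^0(R)$ either. Hence $t|du_k|\leq\eps_0$ in $Q(b_k,4r_k)$, and Proposition~\ref{prop:epsreg} bounds $u_k\circ\psi_{b_k}(r_k\,\cdot)$ in $\cC^{1,\beta}(\overline{B(0,c)^+})$.

The changes of coordinates $r_k^{-1}\psi_{b_k}^{-1}\circ\phi_k^i$ send $b$ to $0$ and are bounded in $\cC^2$ near $b$. So $u_k\circ\phi_k^i$ is bounded in $\cC^{1,\beta}$ on a fixed neighbourhood of $b$ in $\overline{\R^n_+}$. This sequence already converges to $\omega_i$ in $\cC^1_{\loc}(\R^n_+)$, and the Arzel\`a--Ascoli theorem gives \ref{it:b}. The proof of Theorem~\ref{th:main} is complete. \qed

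\section{The coefficients: proof of Proposition~\ref{prop:one}}

We use the following Pohozaev identity, cf.\ \cite{MMR26}. If $v$ is a free-boundary $p$-harmonic map on $\Sigma$ and $Y$ is a Lipschitz vector field tangent to $\p\Sigma$, then
\begin{equation}\label{eq:pohozaev}
\int_\Sigma|dv|^p\dv Y-p\,|dv|^{p-2}\scal{dv\circ\nabla Y}{dv}=0.
\end{equation}
Indeed, by convexity $v$ minimizes $E_p$ for its own trace, so \eqref{eq:pohozaev} holds for fields supported in the interior. We apply it to $\min\{1,(t/\eps-1)_+\}Y$ and let $\eps\to0$. Since $v\in\cC^1(\Sigma)$, the terms containing the derivative of the cut-off converge to
\[
\int_{\p\Sigma}|dv|^p\scal{Y}{\p_t}-p\,|dv|^{p-2}\p_tv\cdot dv(Y).
\]
This integral vanishes: on $\p\Sigma$ we have $\scal{Y}{\p_t}=0$ and $dv(Y)\cdot v=0$, while $|dv|^{p-2}\p_tv\wedge v=0$ by \eqref{eq:conservation}.

Fix $i\geq1$ and a large $R$. We work in the chart $\psi_{a^i}$, translated so that $a_k^i$ is the origin, and write $r=|x|\geq t$. Let $G_k$ be the set of radii in $(\lambda_k^i,1/R)$ whose half-sphere meets none of the cores $K_k^j(R)$. The core $K_k^0(R)$ excludes no such radius. By \eqref{eq:core}, a core with $j\geq1$ has diameter at most $2R\lambda_k^j$, and $r\geq\lambda_k^j/R$ on it. So the radii that it excludes lie in an interval of the form $[r_0,CR^2r_0]$. It follows that
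\[
f_k(r)\coloneqq\int_{G_k\cap(r,+\infty)}\frac{d\tau}\tau
\]
satisfies, for large $k$ and with $C_R$ independent of $k$,
\[
r|f_k'|=\mathbf 1_{G_k}\ \text{ a.e.},\qquad0\leq rf_k\leq\frac1R,\qquad f_k\geq|\log\lambda_k^i|-C_R\ \text{ on }K_k^i(R).
\]
The field $Y=f_k(|x|)\,x$ is Lipschitz, tangent to the boundary and supported in $\{r\leq1/R\}$. It satisfies $\nabla Y=f_k\,\mathrm{Id}+O(r|f_k'|+rf_k)$. Thus \eqref{eq:pohozaev} gives
\[
(p_k-n)\big(|\log\lambda_k^i|-C_R\big)\int_{K_k^i(R)}|du_k|^{p_k}\leq(p_k-n)\int f_k|du_k|^{p_k}\leq C\int_{\cN_k(R)}|du_k|^{p_k}+\frac{CM}R .
\]
We let $k\to+\infty$ and then $R\to+\infty$. Since $(p_k-n)|\log\lambda_k^i|\to\log\lambda_*^i$, it follows from \eqref{eq:core_energy} and Claim~\ref{cl:noneck} that $\lambda_*^i\log(\lambda_*^i)\,E_n(\omega_i)\leq0$. As $\lambda_*^i\geq1$ and $\omega_i$ is not constant, we conclude that $\lambda_*^i=1$. \qed

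\end{document}
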